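\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On Voisin's theorem on stably birational Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that a very general cubic threefold, quartic threefold or sextic double solid is determined, within its family, by its stable birational type. The proof gives the same conclusion for quartic double solids, for which only finiteness was known.
\end{abstract}

\section{Introduction}

Two complex projective threefolds $X$ and $X'$ are called stably birational when $X\times\PP^r$ and $X'\times\PP^r$ are birational for some $r$. We consider four families of smooth Fano threefolds: cubics and quartics in $\PP^4$, and double covers of $\PP^3$ branched along a quartic or a sextic. Their very general members are not stably rational, by \cite{EGS}, \cite{CTP}, \cite{Vinv} and \cite{Be} respectively. The way the stable birational type varies in a family was first studied by Shinder \cite{Sh}, and Voisin has now obtained the following result.

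\begin{theo}\label{theovoisin} \cite[Theorem 1.3]{V} Let $X$ be a very general member of one of the four families, and consider the smooth members of that family which are stably birational to $X$.

(a) For cubic threefolds, they are all isomorphic to $X$.

(b) For quartic threefolds and sextic double solids, they are all isomorphic to $X$.

(c) For quartic double solids, they fall into finitely many isomorphism classes.
\end{theo}

The purpose of this note is to give a simpler proof. It yields the following statement, which contains Theorem \ref{theovoisin} and improves (c).

\begin{theo}\label{theomain} Let $X$ be a member of one of the four families, defined by a form whose coefficients are algebraically independent over $\QQ$. Then every smooth member of the same family which is stably birational to $X$ is isomorphic to $X$.
\end{theo}

We keep the plan of \cite{V}. It starts from the known fact that $X$ has no cohomological decomposition of the diagonal. (Some input of this kind is needed, since Theorem \ref{theovoisin} implies stable irrationality.) One deduces that there is a nonzero morphism of Hodge structures $H^3(X)\to H^3(X')$, and concludes by a Torelli theorem. No result of \cite{V} and no Torelli theorem is assumed below. There are three simplifications.

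\smallskip
1) For quartic double solids, \cite{V} specializes the branch surface to a union of two quadric cones, studies the quartics singular along an elliptic curve and two points, and then returns to the general quartic. We replace all this by one lemma on a $4\times4$ matrix of quadrics (Lemma \ref{lematrix}). It applies directly to every smooth quartic, and proves the variational Torelli theorem for quartic double solids, which was missing in \cite{V}.

\smallskip
2) In \cite{V}, following \cite[Appendix]{Sh}, the graphs of a stable birational map and of its inverse are expanded by the projective bundle formula and composed, so as to get correspondences between $X$ and $X'$. This computation can be dropped: it is enough that $X$ is a rational retract of $X'\times\PP^r$.

\smallskip
3) We need neither the Mumford--Tate group of $X$ nor the successive reconstruction of the graded pieces of its Jacobian ring. One elementary statement, Lemma \ref{lekoszul}, replaces both.

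\begin{rema}{\rm Several ideas used here are borrowed. The K\"unneth argument of Section \ref{secstable} is Voisin's \cite{V}, and retractions are used there as in the study of retract rational varieties, see \cite{CTP}. The passage from variational to generic Torelli theorems goes back to \cite{CaGr}, \cite{Do}, \cite{CDT}; for rational coefficients, and for infinitesimal proofs of the uniqueness of the polarization, see \cite{Vschiffer} and \cite[6.3]{Vbook}. The reconstruction of cubics is that of Carlson and Griffiths \cite{CaGr}, and Lemma \ref{lekoszul} is a variant of the symmetrizer lemma of Donagi and Green \cite{Do}, \cite{DG}.

The main new ingredient is Lemma \ref{lematrix}. It concerns the problem, already present in \cite{Do} and \cite{CoGr}, of recognizing the Veronese relations in a Jacobian ring. The closest results we know recover a {\it general} quartic in $\PP^{4k+1}$ from the even part of its Jacobian ring. They are due to Voisin \cite{Vschiffer} for large $k$, and to Lin and Zhang \cite{LZ} for all $k\geq1$, by dimension estimates on relations of rank at most three.}
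\end{rema}

Section \ref{secdiag} recalls the results on the diagonal that we quote. Section \ref{secstable} produces the morphism of Hodge structures, and Section \ref{sectorelli} proves the Torelli theorem and Theorem \ref{theomain}.

\section{Cohomological decomposition of the diagonal}\label{secdiag}

\begin{Defi} A smooth projective threefold $X$ has a cohomological decomposition of the diagonal if $[\Delta_X]=[X\times x]+[W]$ in $H^6(X\times X,\ZZ)$, where $x$ is a point and $W$ is a cycle whose support does not dominate the first factor.
\end{Defi}

\begin{theo}\label{theodiag} (\cite{EGS}, \cite{Vinv}, \cite{Be}, \cite{Ku}) The very general member of each of the four families has no cohomological decomposition of the diagonal.
\end{theo}

Here is how the statement is read from these sources, as pointed out in \cite{V}. For a cubic, a decomposition would make the minimal curve class of the intermediate Jacobian algebraic \cite{Vjems}, and this class is not algebraic for the very general cubic \cite[Theorem 1.3]{EGS}. For the other families one applies \cite[Theorem 1.1(ii) and Remark 1.3]{Vinv}: the very general member of a family of smooth threefolds has no cohomological decomposition of the diagonal if it specializes to a nodal threefold whose desingularization is rationally connected and has nonzero torsion in $H^3(\,\cdot\,,\ZZ)$. Such nodal threefolds exist among quartic double solids \cite{AM}, sextic double solids \cite{Be}, and double quadrics $\{Q=0,\ y^2=G\}$ (see \cite[Proposition 5.8]{PS}, \cite{Ku}). The latter are limits of the quartic threefolds $\{Q=ty,\ y^2=G+tG_1\}$, where $G_1$ is a general quartic form.

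\section{Stably birational threefolds}\label{secstable}

We use the following classical facts on a smooth member $X$ of one of the four families. They come from the Lefschetz theorem and the existence of lines, see \cite{IP}. The integral homology of $X$ is torsion free, $H_1=H_5=0$, and $H_{2k}$ is generated by the class of a subvariety $A_k$, where $A_0$ is a point, $A_1$ a line, $A_2$ a hyperplane section and $A_3=X$.

\begin{prop}\label{propmorphism} Let $X$, $X'$ be stably birational smooth members of one of the four families. If $X$ has no cohomological decomposition of the diagonal, there is a nonzero morphism of Hodge structures $H^3(X,\QQ)\to H^3(X',\QQ)$.
\end{prop}

\begin{proof} Let $\Phi:X\times\PP^r\dashrightarrow Y:=X'\times\PP^r$ be birational. For a general point $o\in\PP^r$, put
$$i=\Phi(\,\cdot\,,o):X\dashrightarrow Y,\qquad p={\rm pr}_1\circ\Phi^{-1}:Y\dashrightarrow X.$$
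There is a dense open set $V\subset X$ such that $i$ is defined on $V$, $p$ is defined along $i(V)$, and $p\circ i={\rm Id}_V$. Let $\Gamma\subset X\times Y$ and $\Psi\subset Y\times X$ be the closures of the graphs of $i$ and $p$. The correspondence $\Psi\circ\Gamma$ restricts to the diagonal on $V\times X$. By the localization sequence, $\Delta_X-\Psi\circ\Gamma$ is thus rationally equivalent to a cycle supported on $(X\setminus V)\times X$.

The only K\"unneth component of $[\Gamma]\in H_6(X\times Y,\ZZ)$ involving odd degrees lies in $H_3(X,\ZZ)\otimes H_3(Y,\ZZ)=H_3(X,\ZZ)\otimes H_3(X',\ZZ)$. By Poincar\'e duality, it is a morphism of Hodge structures $H^3(X,\ZZ)\to H^3(X',\ZZ)$. Suppose that it vanishes. As the even homology of $Y$ is algebraic, we then have $[\Gamma]=\sum_{k=0}^3[A_k\times B_k]$ for some cycles $B_k$ on $Y$, and $B_3$ is a $0$-cycle of degree one because $\Gamma$ is a graph. Hence
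$$[\Psi\circ\Gamma]=[X\times x]+\sum_{k\leq2}[A_k\times\Psi_*B_k],$$
and $X$ has a cohomological decomposition of the diagonal, a contradiction.
\end{proof}

\section{A variational Torelli theorem and its application}\label{sectorelli}

Fix one of the four families. Its members $X_f$ are given by the forms $f$ in the open set $U\subset S^d$ of equations of smooth hypersurfaces, where $S=\CC[x_1,\ldots,x_n]$. We attach to the family a third integer $a$, as follows.
$$\begin{array}{l|ccc}
 & n&d&a\\ \hline
\text{cubic threefold}&5&3&1\\
\text{quartic threefold}&5&4&3\\
\text{sextic double solid}&4&6&5\\
\text{quartic double solid}&4&4&2
\end{array}$$

\begin{theo}\label{theotorelli} For $f\in U$ outside a set of measure zero, the following holds. If $f'\in U$ and there is a nonzero morphism of Hodge structures $H^3(X_f,\QQ)\to H^3(X_{f'},\QQ)$, then $X_f\cong X_{f'}$.
\end{theo}

Let us first deduce the main theorem.

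\begin{proof}[Proof of Theorem \ref{theomain}] By Theorem \ref{theodiag}, Proposition \ref{propmorphism} and Theorem \ref{theotorelli}, the conclusion holds for almost every $f$, hence for at least one $f$ with algebraically independent coefficients. All such forms are conjugate under ${\rm Aut}(\CC)$, and conjugation preserves the family, stable birationality and isomorphism. So the conclusion holds for all of them.
\end{proof}

For $f\in U$, let $J=J_f$ be the ideal generated by the partial derivatives $f_1,\ldots,f_n$, and let $R=S/J$. We write $J'$, $R'$ for a second form $f'$. Put $\sigma=n(d-2)$, which equals $2a+d$ in the four cases. We need three standard facts, for which we refer to \cite{CaGr} and \cite[Chapter 6]{Vbook}.

\smallskip
(K) The $f_i$ form a regular sequence, so their Koszul complex resolves $R$. In particular, $\dim R^k$ does not depend on $f$, and $\sum h_if_i=0$ implies that all the $h_i$ lie in $J$.

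\smallskip
(M) (Macaulay) One has $R^\sigma\cong\CC$, and the pairings $R^k\times R^{\sigma-k}\to R^\sigma$ are perfect. Hence an element of $R^k$ annihilated by $R^l$ is zero if $k+l\leq\sigma$.

\smallskip
(G) (Griffiths, Carlson--Griffiths) One has $H^{3,0}(X_f)=0$, $H^{2,1}(X_f)\cong R^a$ and $H^{1,2}(X_f)\cong R^{a+d}$. Up to nonzero constants, the cup-product is the pairing in (M), and the derivative of the period map in the direction $g\in S^d$ is the multiplication $g:R^a\to R^{a+d}$.

\smallskip
For double solids, (G) follows from the hypersurface case by taking invariants. Indeed, $X_f$ is the quotient of $\{z^d=f\}\subset\PP^4$ by $\mu_{d/2}$ acting on $z$, and the invariant residues are those whose numerator lies in $z^{d/2-1}R\subset R[z]/(z^{d-1})$.

\begin{lemm}\label{lekoszul} Let $0\leq k\leq j\leq d$, and let $\phi:S^k\to R^j$ be a linear map such that
\begin{equation}\label{eqsym}
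x\,\phi(ym)=y\,\phi(xm)\quad\text{for all }x,y\in S^1,\ m\in S^{k-1}.
\end{equation}
Then $\phi$ is the multiplication by an element of $R^{j-k}$.
\end{lemm}

\begin{proof} Consider the following part of the Koszul complex of $x_1,\ldots,x_n$ on $R$:
$$R^{j-1}\longrightarrow (R^j)^{n}\longrightarrow (R^{j+1})^{\binom n2},\qquad r\mapsto(x_ir),\quad (r_i)\mapsto(x_ir_l-x_lr_i).$$
The first map is injective by (M). The homology in the middle is the part of degree $j+n-1$ of ${\rm Tor}^S_{n-1}(R,\CC)$. It vanishes, because by (K) this Tor group is concentrated in degree $(n-1)(d-1)$, which exceeds $d+n-1$ in the four cases.

We argue by induction on $k$, the case $k=0$ being trivial. By (\ref{eqsym}) and exactness, there is a unique linear map $\phi_1:S^{k-1}\to R^{j-1}$ with $\phi(xm)=x\phi_1(m)$ for all $x$, $m$. It satisfies $x\phi_1(ym')=\phi(xym')=y\phi_1(xm')$. So $\phi_1$ is the multiplication by an element of $R^{j-k}$, and therefore so is $\phi$.
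\end{proof}

The variational Torelli theorem is the next statement. It requires no genericity.

\begin{prop}\label{propvar} Let $f,f'\in U$. Assume that there are linear isomorphisms $\alpha:R^a\to R'^a$ and $\beta:R^d\to R'^d$ such that, for some identification $R^\sigma\cong R'^\sigma$,
\begin{equation}\label{eqivhs}
\alpha(A)\,\alpha(B)\,\beta(g)=ABg\quad\text{for all }A,B\in R^a,\ g\in R^d.
\end{equation}
Then $f$ and $f'$ lie in the same orbit of ${\rm GL}_n(\CC)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theotorelli}, assuming Proposition \ref{propvar}] On the universal cover $\widetilde U$ of $U$, the groups $H^3(X_f,\QQ)$ are identified with a fixed vector space $H$, and $H^{2,1}$ is a subspace $F_t\subset H_\CC$ depending holomorphically on $t\in\widetilde U$. We discard countably many sets of measure zero, of two kinds.

(i) For $e\in{\rm End}(H)$, we discard the analytic set $\{t:eF_t\subset F_t\}$, unless it is all of $\widetilde U$.

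(ii) For $\gamma\in{\rm GL}(H)$, we write the analytic set $\{(t,t'):\gamma F_t=F_{t'}\}$ as a countable union of manifolds $Z$, and discard the critical values of each ${\rm pr}_1:Z\to\widetilde U$ (Sard's theorem).

Let $t$ be a remaining point, lying over $f$. We claim that every endomorphism $e$ of the Hodge structure $H^3(X_f,\QQ)$ is a scalar. By (i), $e$ commutes with the derivative of the period map, that is, $e(gA)=g\,e(A)$ for $g\in S^d$, $A\in R^a$. For $h\in S^{d-1}$, $x,y\in S^1$ and $m\in S^{a-1}$, we get
$$hx\,e(ym)=e(hxym)=hy\,e(xm).$$
By (M) and Lemma \ref{lekoszul}, $e$ acts by a scalar on $R^a$. It acts by the same scalar on $R^{a+d}=R^d\cdot R^a$, which proves the claim.

Now let $\gamma:H^3(X_f,\QQ)\to H^3(X_{f'},\QQ)$ be a nonzero morphism, with adjoint $\gamma^\dagger$ for the cup-products. A polarization is nondegenerate on every Hodge substructure, in particular on the image of $\gamma$. So $\gamma^\dagger\gamma$ is nonzero, and it is a scalar by the claim. Thus $\gamma$ is an isomorphism, and it preserves the cup-product up to a nonzero factor.

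Let $\alpha:R^a\to R'^a$ be the restriction of $\gamma$ to $H^{2,1}$, and choose $t'$ over $f'$. The point $(t,t')$ lies on one of the manifolds $Z$, and by (ii) each $g\in S^d$ lifts to a tangent vector $(g,g')$ to $Z$ at this point. Differentiating $\gamma F_t=F_{t'}$ along this vector and using (G), we get
$$\alpha(A)\alpha(B)g'=ABg\quad\text{for all }A,B\in R^a,$$
where the constants are absorbed in the identification $R^\sigma\cong R'^\sigma$. By (M), this identity shows that $g\mapsto g'$ induces an injective linear map $\beta:R^d\to R'^d$, hence an isomorphism. Proposition \ref{propvar} now gives $X_f\cong X_{f'}$.
\end{proof}

For quartic double solids, Proposition \ref{propvar} rests on the following lemma, proved at the end.

\begin{lemm}\label{lematrix} Let $n=d=4$. Let $q=(q_{ij})$ be a symmetric $4\times4$ matrix whose entries $q_{ij}$, $i\leq j$, form a basis of $S^2$. If the $2\times2$ minors of $q$ lie in $J$, then $q_{ij}=u_iu_j$ for some basis $u_1,\ldots,u_4$ of $S^1$.
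\end{lemm}

\begin{proof}[Proof of Proposition \ref{propvar}] It suffices to show that $J^d=J'^d$ after a linear change of variables in $f'$. This reduction is the lemma of Mather--Yau and Donagi \cite{MY}, \cite{Do}, and its proof is short. For all but finitely many $s\in\CC$, the form $g_s=(1-s)f+sf'$ lies in $U$. The tangent space $J^d_{g_s}$ to its orbit is contained in $J^d$, hence equal to it by (K), and so it contains $f'-f$ by Euler's formula. The connected curve $(g_s)$ is thus tangent to the foliation of $U$ by orbits, and lies in one orbit.

Observe that, by (\ref{eqivhs}) and (M), for $A_i,B_i\in R^a$,
\begin{equation}\label{eqrel}
\sum A_iB_i=0\ \text{in }R^{2a}\iff\sum\alpha(A_i)\alpha(B_i)=0\ \text{in }R'^{2a}.
\end{equation}

{\it Cubic threefolds.} Here $\alpha$ is an automorphism of $S^1$, and a change of variables in $f'$ makes it the identity. Then (\ref{eqrel}) says that $J$ and $J'$ agree in degree $2$, so $J=J'$.

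\smallskip
{\it Quartic double solids.} Here $\alpha$ is an automorphism of $S^2$. By (\ref{eqrel}), Lemma \ref{lematrix} applies to $q_{ij}=\alpha^{-1}(x_ix_j)$. So $\alpha$ is induced by an automorphism of $S^1$, and again we may assume that it is the identity. Then (\ref{eqrel}) says that $J$ and $J'$ agree in degree $4$.

\smallskip
{\it Quartic threefolds and sextic double solids.} Here $a=d-1$. For $l\in S^1$, define $\phi:R'^a\to R'^d$ by $\phi(\alpha(A))=\beta(lA)$. The expression $\alpha(A)\alpha(C)\beta(lB)=lABC$ is symmetric in $A$ and $B$, so (M) gives $A\phi(B)=B\phi(A)$ for all $A,B\in R'^a$. For $x,y\in S^1$, $m\in S^{a-1}$ and $A\in R'^a$, it follows that
$$A\,\bigl(x\phi(ym)-y\phi(xm)\bigr)=(xym-yxm)\,\phi(A)=0.$$
By (M) and Lemma \ref{lekoszul}, $\phi$ is the multiplication by a linear form $\tau(l)$, that is, $\beta(lA)=\tau(l)\alpha(A)$. By (M), $\tau$ is linear and injective, so a change of variables in $f'$ makes it the identity. Then $x\alpha(ym)=\beta(xym)=y\alpha(xm)$. By Lemma \ref{lekoszul}, the composite $S^a\to R^a\stackrel{\alpha}{\to}R'^a$ is a nonzero multiple of the quotient map. Comparing kernels, $J$ and $J'$ agree in degree $d-1$, so $J=J'$.
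\end{proof}

\begin{proof}[Proof of Lemma \ref{lematrix}] We first show that {\it some nonzero cubic form $c$ divides all the $2\times2$ minors of $q$}. This is clear if they all vanish. Otherwise $q$ has rank at least $2$ over the fraction field $K$ of $S$, and is nondegenerate on a general plane of $\CC^4$. Replacing $q$ by ${}^t\!MqM$ for a general $M\in{\rm GL}_4(\CC)$, we may then assume that no $2\times2$ minor vanishes.

Let $v,w\in S^2\otimes\CC^4$ be two distinct rows of $q$. The four entries of each are linearly independent. By assumption,
$$v\wedge w=\sum_if_i\,\omega_i,\qquad\omega_i\in S^1\otimes{\textstyle\bigwedge^2}\CC^4.$$
Wedging with $v$ gives $\sum_i f_i\,(v\wedge\omega_i)=0$. By (K), the entries of $v\wedge\omega_i$ are cubics in $J$, so that $v\wedge\omega_i=\sum_jf_j\,\eta_{ij}$ with constant $\eta_{ij}\in\bigwedge^3\CC^4$. Wedging with $v$ again gives $\sum_jf_j\,(v\wedge\eta_{ij})=0$. By (K), each $v\wedge\eta_{ij}$ is a quadric in $J$, hence is zero. As the entries of $v$ are independent, $\eta_{ij}=0$. The same argument applies to $w$, and therefore
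$$v\wedge\omega_i=w\wedge\omega_i=0.$$
It follows that each $\omega_i$ is a $K$-multiple of $v\wedge w$. Let $\omega$ be one of them which is nonzero. Its entries have no common factor: otherwise $\omega$ would be a linear form times a constant bivector, and $v\wedge\omega=0$ would give a linear relation between the entries of $v$. So the $\omega_i$ are constant multiples of $\omega$, and $v\wedge w=c_{vw}\,\omega$ for some nonzero cubic $c_{vw}\in J$.

Let $v',w'$ be another pair of rows. As $q$ is symmetric, $v\wedge w$ and $v'\wedge w'$ have an entry in common. It is a nonzero quartic divisible by both $c_{vw}$ and $c_{v'w'}$, so these two cubics are not coprime. But two nonproportional cubics in $J$ are part of a regular sequence, hence are coprime. So all the $c_{vw}$ are proportional, which provides $c$.

Let now $\Sigma\subset\PP^3$ be the scheme $\{c=0\}$. The $q_{ij}$ define a morphism $\Sigma\to\PP^9$. It factors through the subscheme defined by the $2\times2$ minors, which is the Veronese image of $\PP^3$. Hence $q_{ij}|_\Sigma=u_iu_j$, where the $u_i$ are sections of a line bundle $L$ with $L^2\cong\mathcal{O}_\Sigma(2)$. By the Lefschetz theorem, every surface in $\PP^3$, smooth or not, is simply connected. So the \'etale double cover of $\Sigma$ defined by $L(-1)$ is trivial, and $L\cong\mathcal{O}_\Sigma(1)$. Since $H^0(\Sigma,\mathcal{O}_\Sigma(k))=S^k$ for $0\leq k\leq2$, the $u_i$ are linear forms, and after rescaling them by a constant we have $q_{ij}=u_iu_j$ in $S^2$. They form a basis of $S^1$ because their products span $S^2$.
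\end{proof}

\begin{rema}{\rm The proof of Lemma \ref{lematrix} works unchanged for symmetric $n\times n$ matrices in any number $n\geq4$ of variables. Thus every smooth quartic hypersurface of dimension at least $2$ is determined by the multiplication map ${\rm Sym}^2R^2\to R^4$. This removes the genericity assumption from the algebraic reconstruction results of \cite{Vschiffer} and \cite{LZ} for quartics.}
\end{rema}

\end{document}
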